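\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lyapunov Spectra of Chains in Nearly Linear Time
with an Optimal Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all $n$ Lyapunov exponents of a locally coupled chain with
$O(n\eps^{-1}\log(n/\delta))$ variables and $O(n\eps^{-2}\log(n/\delta))$
arithmetic operations per time step, where QR methods need order $n^2$ and
$n^3$. Every exponent is within $\eps$ of the corresponding exponent of a
single system whose tangent maps differ from the given ones by rotations of
size $\delta$. The method orthogonalizes nothing and needs no gaps in the
spectrum. For small $\eps$ and $\delta$, its number of variables is optimal,
up to a constant factor, among deterministic continuous one-pass methods.
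\end{abstract}

\maketitle

Many chaotic systems are extended in space. Examples are anharmonic
crystals, coupled map lattices, and discretized models of fluids and of the
atmosphere. Their entropy and attractor dimension are governed by a number
of Lyapunov exponents that grows with the size of the system
\cite{Ruelle,ER}. A large part of the spectrum is therefore needed in just
those cases where it is most expensive to obtain.

The standard methods carry an orthonormal frame along the trajectory and
reorthogonalize it repeatedly \cite{Benettin,GPL}. Rangarajan, Habib, and
Ryne \cite{RHR} removed this step by writing the frame in terms of rotation
angles. They obtained the full spectrum of an $n$-dimensional system from
$n(n+1)/2$ equations, a number they described as minimal. Later work
developed Givens and Householder coordinates for the frame \cite{DV03}, and
a stabilized continuous Gram--Schmidt process is also available \cite{CR}.
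The recent Riccati method of Shah and Tiomkin \cite{ST} needs no frame, but
returns only the sums of the positive and of the negative exponents. All
these methods store order $n^2$ numbers and spend order $n^3$ operations per
step. Local coupling does not help, because the frame or covariance matrix
fills in. The use of sparsity is listed as future work in Ref.~\cite{ST}.
Rescaling the spectrum of a small subsystem \cite{sub} is much cheaper, but
relies on spatial homogeneity and has no general error bound.

Here we show that, for a chain, both the work and the number of variables
can be made nearly linear in $n$. All exponents are obtained individually,
and neither homogeneity, ergodicity, nor nondegeneracy is assumed. Since
Lyapunov exponents can depend discontinuously on the tangent maps, the
general guarantee is a backward error statement, as it is for QR methods
\cite{DV05}. The dependence on the backward error $\delta$ is logarithmic.
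The price is a polynomial dependence on the tolerance $\eps$, so that QR
remains preferable when many digits are wanted. We also prove a matching
lower bound on the number of variables. It shows that order $n^2$ variables,
as in Ref.~\cite{RHR}, are indeed necessary for dense Jacobians or for exact
results, and it gives the correct order for chains.

Our starting point is the familiar average of finite-time exponents over
windows \cite{ABK}. We prove that windows of logarithmic length already give
the spectrum of a nearby system, exponent by exponent. The use of small
rotations to realize growth rates is due to Millionshchikov \cite{Mil}; see
also Ref.~\cite{BV}. To make it quantitative for all exponents at once, we
combine it with ideas from the analysis of graded matrices \cite{Demmel} and
from the smoothed analysis of Gaussian elimination \cite{SST}. Over so short
a window the tangent map of a chain is still banded, and its singular values
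can be located cheaply.

Consider a map on $\mathbb R^n$, or one step of an explicit integrator for a
flow, and let $A_1,A_2,\dots$ be the tangent maps along a trajectory. Time
is measured in steps. We assume
\begin{equation}
\|A_t^{\pm1}\|\le e^{a},\qquad (A_t)_{ij}=0\ \text{ for }|i-j|>b .
\label{class}
\end{equation}
The second condition defines a chain. A ring becomes a chain when it is
folded, which doubles $b$. Here $\|\cdot\|$ is the spectral norm and
$\|\cdot\|_F$ will be the Frobenius norm. Constants in $O(\cdot)$ may depend
on $a$ and $b$. With singular values $\sigma_1\ge\dots\ge\sigma_n$, put
\begin{equation}
\lambda_i(T)=T^{-1}\log\sigma_i(A_T\cdots A_1).
\end{equation}
The Lyapunov exponents are the limits of these numbers as $T\to\infty$
\cite{Os,ER}.

Fix $0<\eps\le1$ and $0<\delta\le1/2$. A \emph{$\delta$-perturbation} is a
sequence $A_t'=(I+E_t)A_t$ with $\|E_t\|\le\delta$. The $E_t$ need not be
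banded. We write $\lambda_i'(T)$ for its exponents. A method with outputs
$\hat\lambda_i(T)$ is \emph{$(\eps,\delta)$-accurate} if every sequence
obeying (\ref{class}) has a $\delta$-perturbation for which
\begin{equation}
\limsup_{T\to\infty}\ \max_i|\hat\lambda_i(T)-\lambda_i'(T)|\le\eps .
\label{acc}
\end{equation}

We now describe the method. Choose the window length
\begin{equation}
N=\lceil17\,\eps^{-1}\log(3n/\delta)\rceil ,
\label{N}
\end{equation}
and let $M_j=A_{jN}\cdots A_{(j-1)N+1}$ be the tangent map of the $j$th
window. At the end of each window, form $G=M_j^\T M_j$ and evaluate
\begin{equation}
\nu(y)=n-\log_2\frac{\det(G+2yI)}{\det(G+yI)}
\label{nu}
\end{equation}
by Cholesky factorization at the points
\begin{equation}
y_k=e^{(k\eps-2a)N},\qquad k=1,\dots,m=\lceil4a/\eps\rceil .
\end{equation}
With the ramp $\chi(x)=\min\{1,\max\{0,2x+3/2\}\}$, set
\begin{equation}
\mu_{ij}=-a+\frac{\eps}{2}\sum_{k=1}^m\chi\big(\nu(y_k)-i\big).
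\label{mu}
\end{equation}
Then discard $M_j$ and start the next window from the identity. After $J$
windows the output is
\begin{equation}
\hat\lambda_i(JN)=\frac1J\sum_{j=1}^J\mu_{ij},
\end{equation}
and it is held until the next window ends.

\emph{Theorem 1. For every sequence obeying (\ref{class}) there is a
$\delta$-perturbation, with all $I+E_t$ rotations, such that}
\begin{equation}
|\hat\lambda_i(JN)-\lambda_i'(JN)|\le\eps
\quad\text{for all $i$ and all $J\ge1$.}
\label{main}
\end{equation}
\emph{The method stores $O(n\min\{n,N\})$ numbers and uses on average
$O(\eps^{-1}n\min\{n,N\})$ arithmetic operations per step. The bound
(\ref{main}) holds if the $\nu(y_k)$ are computed in floating point
arithmetic with $O(N)$ bits.}

Between window ends the error grows by at most $O(N/T)$, so the method is
$(\eps,\delta)$-accurate. To prove the theorem, we compare both
$\hat\lambda_i$ and $\lambda_i'$ with the window average
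\begin{equation}
\bar\lambda_i=\frac1{JN}\sum_{j=1}^J\log\sigma_i(M_j).
\end{equation}

We begin with $\hat\lambda_i$. The eigenvalues $g_i=\sigma_i(M_j)^2$ of $G$
lie in $[e^{-2aN},e^{2aN}]$, and
\begin{equation}
\nu(y)=\sum_i\phi(g_i/y),\qquad \phi(x)=\log_2\frac{2x+2}{x+2}.
\end{equation}
The function $\phi$ increases from 0 to 1, with $\phi(x)\le x$ and
$1-\phi(x)\le2/x$. Hence $g_i\ge16ny$ implies $\nu(y)\ge i-1/8$, while
$g_i\le y/(16n)$ implies $\nu(y)\le i-15/16$. Even if $\nu$ is computed with
an error of $1/8$, the ramp $\chi(\nu(y)-i)$ equals 1 in the first case and
0 in the second.

Put $x=\log g_i+2aN$ and $\beta=\log(16n)$. The $k$th term of the sum in
Eq.~(\ref{mu}) is thus 1 if $k\eps N\le x-\beta$ and 0 if
$k\eps N\ge x+\beta$. The sum lies between $(x-\beta)/(\eps N)-1$ and
$(x+\beta)/(\eps N)$. Averaging over the windows gives
\begin{equation}
|\hat\lambda_i-\bar\lambda_i|\le\frac\eps2+\frac{\log(16n)}{2N}.
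\label{first}
\end{equation}

The comparison with $\lambda_i'$ rests on two facts about matrices. For the
first, let $\Sigma$ and $S$ be positive diagonal matrices whose entries
$\Sigma_{ii}$ and $S_{ii}$ are nonincreasing in $i$. Let $W=LU$, with $L$
lower and $U$ upper triangular, and suppose that $L^{\pm1}$ and $U^{\pm1}$
have Frobenius norms at most $\Gamma$. Then
\begin{equation}
\Gamma^{-2}\le\frac{\sigma_i(\Sigma WS)}{\Sigma_{ii}S_{ii}}\le\Gamma^2
\quad\text{for every }i.
\label{graded}
\end{equation}
To see this, write
\begin{equation}
\Sigma WS=(\Sigma L\Sigma^{-1})\,(\Sigma S)\,(S^{-1}US).
\end{equation}
Because of the ordering, these conjugations do not increase the modulus of
any entry of $L^{\pm1}$ or $U^{\pm1}$. The two outer factors and their
inverses therefore have norms at most $\Gamma$. Each changes every singular
value of $\Sigma S$ by at most that factor. Note that the size and spacing
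of the entries of $\Sigma$ and $S$ play no role.

The second fact is that every orthogonal matrix $W_0$ lies within distance
$\delta$ of an orthogonal matrix $W$ that has such a factorization with
\begin{equation}
\Gamma=48n^4/\delta .
\label{Gamma}
\end{equation}
Let $Z=W_0+\eta\,\Xi$, where $\eta=\delta/(6n)$ and $\Xi$ has independent
standard normal entries. Let $Z_k$ be the leading $k\times k$ block of $Z$.
Given the other rows, one row of $Z_k$ has a component normal to them that
is Gaussian with variance $\eta^2$. Its distance from their span is
therefore less than $x$ with probability at most $x/\eta$. There are at most
$n^2$ choices of block and row, and the reciprocals of these distances are
the column norms of $Z_k^{-1}$. Thus $\zeta=\max_k\|Z_k^{-1}\|$ satisfies
\begin{equation}
\Pr(\zeta>x)\le n^{5/2}/(\eta x).
\label{tail}
\end{equation}
Also $\Pr(\|\Xi\|_F>2n)\le1/4$ by Markov's inequality. We may therefore fix
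$\Xi$ with
\begin{equation}
\zeta\le\zeta_0=12n^{7/2}/\delta,\qquad \eta\|\Xi\|_F\le\delta/3 .
\end{equation}
In particular, $\|Z\|\le4/3$ and $\|Z^{-1}\|\le3/2$.

Factor $Z=LU_0$, with $L$ unit lower triangular. The $k$th column of
$U_0^{-1}$ is the last column of $Z_k^{-1}$, padded with zeros. The $k$th
row of $L^{-1}$ is $(-zZ_{k-1}^{-1},1,0,\dots,0)$, where $z$ consists of the
first $k-1$ entries of row $k$ of $Z$. Hence
\begin{equation}
\|U_0^{-1}\|_F\le\sqrt n\,\zeta_0,\qquad
\|L^{-1}\|_F\le2\sqrt n\,\zeta_0 .
\end{equation}
The relations $L=ZU_0^{-1}$ and $U_0=L^{-1}Z$ bound the other two norms by
$\frac43\sqrt n\,\zeta_0$ and $\frac83\sqrt n\,\zeta_0$.

Next take the QR factorization $Z=WR$, with positive diagonal in $R$. Then
$W=LU$ with $U=U_0R^{-1}$. Since $\|R^{\pm1}\|\le3/2$, all four norms are at
most $4\sqrt n\,\zeta_0=\Gamma$. It remains to bound $W-W_0$. Factor
$W_0+s\eta\Xi=Q(s)R(s)$ for $0\le s\le1$ and differentiate:
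\begin{equation}
Q^\T\dot Q+\dot RR^{-1}=\eta\,Q^\T\Xi R^{-1}.
\end{equation}
The matrix $Q^\T\dot Q$ is antisymmetric and agrees with the right side
below the diagonal. So
$\|\dot Q\|_F\le\sqrt2\,(\delta/3)(3/2)<\delta$. As $Q(0)=W_0$ and $Q(1)=W$,
the second fact follows.

We now insert one rotation $O_j$ after each window. Put $P_1=M_1$ and
$P_{j+1}=M_{j+1}O_jP_j$. Given $P_j$, take singular value decompositions
\begin{equation}
P_j=XS\tilde X^\T,\qquad M_{j+1}=Y\Sigma V^\T .
\end{equation}
Apply the second fact to $W_0=V^\T X$, and set $O_j=VWX^\T$. This matrix is
orthogonal with $\|O_j-I\|\le\delta$, so it is a rotation. Moreover,
$P_{j+1}=Y(\Sigma WS)\tilde X^\T$. By (\ref{graded}),
\begin{equation}
\left|\log\frac{\sigma_i(P_{j+1})}{\sigma_i(M_{j+1})\,\sigma_i(P_j)}\right|
\le2\log\Gamma .
\end{equation}
Define $E_{jN}=O_j-I$, and $E_t=0$ at all other times. The perturbed product
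up to time $JN$ is $O_JP_J$, which has the singular values of $P_J$. Summing
over $j$, we find
\begin{equation}
|\lambda_i'(JN)-\bar\lambda_i|\le\frac{2\log\Gamma}{N}.
\label{second}
\end{equation}
Since $16\cdot48^4<3^{17}$, the choice (\ref{N}) gives
$\log(16n)+4\log\Gamma\le\eps N$. Adding (\ref{first}) and (\ref{second})
proves (\ref{main}). The rotations appear only in the proof; the method
never computes them.

We turn to the cost. Put $h=\min\{n,2bN\}$. The partial window products, the
matrix $G$, and its shifted Cholesky factors all have bandwidth at most $h$,
and so occupy $O(nh)$ numbers. Multiplying by the next $A_t$ takes $O(nh)$
operations. Forming $G$ and performing the $2m$ factorizations takes
$O(mnh^2)$ operations once every $N$ steps. These are the bounds in
Theorem~1.

For the precision, let $\epsilon_0$ be the unit roundoff. The matrix of
absolute values of the entries of $A_t$ has norm at most $(2b+1)e^a$, and
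$n\le e^N$. The computed $M_j$ and $G$ therefore have errors of norm at most
$\epsilon_0e^{O(N)}$. We use the standard error bound for Cholesky
factorization \cite{Higham}. If $H$ is positive definite and
$n^2\epsilon_0\|H\|\|H^{-1}\|$ is below a small constant, the factorization
succeeds and is exact for a matrix within $O(n^2\epsilon_0\|H\|)$ of $H$.
The matrices in Eq.~(\ref{nu}) and their inverses have norms $e^{O(N)}$.
Hence $\nu$ has error $\epsilon_0e^{O(N)}$, which is below $1/8$ with $O(N)$
bits. This completes the proof of Theorem~1. With fast integer
multiplication, the work per step is $n\eps^{-3}\log^2(n/\delta)$ bit
operations, up to powers of $\log N$.

The nearby system need not be specially chosen. Suppose that we insert
independent random matrices $I+\eta\Xi_j$ in place of the $O_j$. Given the
past, $V^\T(I+\eta\Xi_j)X$ has the law of $Z$. The estimates for $L$ and
$U_0$ then give (\ref{graded}) with
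$\Gamma_j=\sqrt n(1+\|Z\|)^2(1+\zeta)$. By (\ref{tail}), $\log\Gamma_j$ has
conditional mean $O(\log(n/\delta))$ and bounded conditional variance. The
strong law for martingales shows that, almost surely, the output is
asymptotically within $O(\eps)$ of the spectrum of this randomly kicked
system.

The method also extends beyond chains, because the proof of (\ref{main}) did
not use the band structure. Consider a cubic array of $n$ sites in a fixed
dimension $D\ge2$, with couplings of range $b$. Then $G$ has range $h=2bN$,
and slabs of thickness $h$ separate the array. Nested dissection
\cite{George} factors the matrices in Eq.~(\ref{nu}) in $O(h^3n^{3-3/D})$
operations. The work per step is $O(\eps^{-1}N^2n^{3-3/D})$. Its dependence
on the system size is $n^{3/2}$ in two dimensions and $n^2$ in three, up to
logarithms.

Nearly linear cost is possible in every dimension if a small error in the
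index is allowed. Cut the array into cubes of side $\lceil2Dh/\rho\rceil$,
and delete the entries of $G$ that join different cubes. The eigenvalues
remain in $[e^{-2aN},e^{2aN}]$. Only sites within $h$ of a cut are involved,
so the change has rank at most $r_0=\lfloor\rho n\rfloor$. By Weyl's
inequalities, the new $i$th eigenvalue lies between $g_{i+r_0}$ and
$g_{i-r_0}$. The same proof now gives
\begin{equation}
\lambda'_{i+r_0}-\eps\le\hat\lambda_i\le\lambda'_{i-r_0}+\eps
\end{equation}
whenever the indices exist. The cost is $n$ times a polynomial in $N/\rho$.
This is a subsystem method with an error bound, and it needs no homogeneity.

We next ask how few variables are possible. By a \emph{continuous one-pass
method with $d$ variables} we mean a recursion
\begin{equation}
x_t=f_t(x_{t-1},A_t),\qquad x_t\in\mathbb R^d,
\end{equation}
with $x_0$ fixed and each $f_t$ continuous. The outputs may be any functions
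of $t$ and $x_t$. There is no limit on the work or on the scratch space
within a step. In exact arithmetic our method is of this form. Its state
consists of the current band and $n$ running sums.

\emph{Theorem 2. There is a constant $c>0$ with the following property. Let
$n\ge2$, $b\ge4$, $a\ge\log2$, $\eps\le1/400$, and $\delta\le cn^{-12}$.
Every $(\eps,\delta)$-accurate continuous one-pass method has}
\begin{equation}
d\ge c\,n\min\{n,\ \eps^{-1}\log(1/\delta)\}.
\label{lower}
\end{equation}

In this range $\log(n/\delta)$ and $\log(1/\delta)$ are comparable, so
Theorem~1 attains (\ref{lower}) up to a constant factor. We shall construct
two chains that the method cannot tell apart, although their exponents
differ under all $\delta$-perturbations. The tool is the Borsuk--Ulam
theorem, used as in the theory of nonlinear widths \cite{DHM}: a continuous
map from the unit sphere of a space of dimension greater than $d$ into
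$\mathbb R^d$ takes equal values at some pair of antipodal points.

Put $\ell=\lfloor\frac1{12}\log_2(1/\delta)\rfloor$ and $K=2^\ell$, and let
\begin{equation}
w=\Big\lfloor\min\Big\{\frac n2,\frac{\ell}{200\eps}\Big\}\Big\rfloor,
\qquad p=w\Big\lfloor\frac n{2w}\Big\rfloor\ge\frac n4 .
\end{equation}
For $c$ small enough we have $\ell\ge16$, $1\le w\le K$, and
$\delta\le K^{-12}$. It suffices to derive a contradiction from
$d\le pw/2$.

Group the first $2p$ coordinates into $p$ sites with components
$(u_i,v_i)$, and count any remaining coordinates as part of $u$. Divide the
sites into blocks of $w$ consecutive sites. Let $\Theta$ be a $p\times p$
matrix, block diagonal in these blocks, with $\|\Theta\|\le1$. We pad it
with zero rows for the remaining coordinates.

The shear $u\mapsto u+\Theta v$ can be performed in $w$ steps that obey
(\ref{class}). Arrange each block as a folded ring, so that ring neighbors
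are at most two sites apart. In each step, add a multiple of $v_i$ to $u_i$
at every site, and then shift $v$ by one place around each ring. After $w$
steps, $v$ is back in place and each $u_i$ has met every component of $v$ in
its block. The multipliers are the entries of $\Theta$, so each step and its
inverse have norm at most 2, and the steps depend continuously on $\Theta$.
Any run of consecutive steps has norm at most $1+\sqrt w\le K$, because each
block of $\Theta$ has Frobenius norm at most $\sqrt w$. The shear
$v\mapsto v+\Theta^\T u$ is performed in the same way.

We need a large odd family of such matrices, all of high rank. Let
$r=\lceil p/4\rceil$. The block diagonal matrices form a space of dimension
$pw$. A $w\times w$ block of rank $k$ is a product of two factors with $2wk$
entries in all. The matrices of total rank less than $r$ therefore form an
algebraic cone of dimension at most $2w(r-1)<pw/2$. A generic subspace
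$\mathcal V$ of codimension $2w(r-1)$ meets this cone only at zero, and
$\dim\mathcal V>pw/2\ge d$.

By compactness, $\sigma_r(B)\ge\gamma$ for some $\gamma>0$ and all $B$ on
the unit sphere of $\mathcal V$. Define
\begin{equation}
\Theta(B)=B\,\psi(B^\T B),\qquad \psi(x)=1/\max\{\gamma,\sqrt x\}.
\end{equation}
This map is continuous and odd. Each $\Theta(B)$ is block diagonal, has norm
1, and has at least $r$ singular values equal to 1.

We build the two chains in cycles of $\tau=3w+4\ell$ steps. Suppose that the
method is in the same state for both at the start of a cycle. Its state
after the shear by $\Theta(B)$ is a continuous function of $B$. By the
Borsuk--Ulam theorem, there is a $\Theta=\Theta(B)$ such that the shears by
$-\Theta$ and by $+\Theta$ lead to the same state. Give the shear by
$-\Theta$ to the first chain and the shear by $+\Theta$ to the second. Then
give both chains the following common input:
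the shear $u\mapsto u+\Theta v$;
$\ell$ doublings of $u$;
the shear $v\mapsto v+\Theta^\T u$;
and $3\ell$ halvings of $u$.
The states agree again at the end of the cycle, and we repeat forever, with
a new $\Theta$ each time.

The tangent map of a cycle, acting on $(u,v)$, is
\begin{equation}
\Pi=\begin{pmatrix}K^{-2}I&sK^{-2}\Theta\\ K\Theta^\T&H\end{pmatrix},
\qquad H=I+sK\,\Theta^\T\Theta ,
\end{equation}
where $s=0$ for the first chain and $s=2$ for the second. Every run of steps
within a cycle has norm at most $K^4$, and $\tau\le7K$. Expanding in the
$E_t$, we see that any $\delta$-perturbation changes $\Pi$ into a matrix
$\Pi'$ with
\begin{equation}
\|\Pi'-\Pi\|\le K^4\big[(1+\delta K^4)^\tau-1\big]
\le14K^9\delta\le K^{-2}.
\label{pert}
\end{equation}

For the first chain, use the norm $\max\{4K|u|,|v|\}$. A unit vector in this
norm has Euclidean length at most 2. Its image $(u',v')$ under $\Pi'$
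satisfies $|v'|\le5/4+2K^{-2}$ and $4K|u'|\le K^{-2}+8/K$. Thus $\Pi'$ has
norm at most 2, and at the ends of cycles
\begin{equation}
\lambda_1'(T)\le\frac{\log2}{\tau}+O\Big(\frac{\log K}{T}\Big).
\label{low}
\end{equation}

For the second chain, consider a subspace $u=Fv$ with $\|F\|\le1/(4K)$. On
this subspace, (\ref{pert}) gives $v'=(H+\Delta)v$ with
$\|\Delta\|\le1/2$, and $|u'|\le5K^{-2}|v|$. Since $H\ge I$, we have
$|v'|\ge|v|/2$. As $K\ge40$, the image is again a subspace of the same kind.
Furthermore,
\begin{equation}
|\det(H+\Delta)|\ge2^{-p}\det H\ge2^{-p}(2K)^{p/4}.
\end{equation}
Start from the subspace $u=0$. These determinants multiply to give the
determinant of the lower right $p\times p$ block of the whole product, whose
modulus is at most $\sigma_1^p$. At the ends of cycles, therefore,
\begin{equation}
\lambda_1'(T)\ge\frac{\frac14\log(2K)-\log2}{\tau}.
\label{high}
\end{equation}

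As $T\to\infty$, the bounds (\ref{low}) and (\ref{high}) differ by
$(\ell-7)\log2/(4\tau)\ge\ell\log2/(8\tau)$. Since
$\tau\le\ell/(40\eps)$, this exceeds $3\eps$. But the method gives identical
outputs for the two chains at the end of every cycle. It cannot satisfy
(\ref{acc}) for both, and Theorem~2 is proved.

Two consequences explain why earlier methods use order $n^2$ variables.
First, a method with no backward error is $(\eps,\delta)$-accurate for every
$\delta$, so it needs $cn^2$ variables even for chains. Second, if dense
tangent maps are allowed, each shear takes a single step. The same proof,
with $w=\lfloor n/2\rfloor$, $\ell=16$, and $\tau=67$, then requires order
$n^2$ variables already for fixed small $\eps$ and $\delta$. Our saving thus
needs both a restriction on the coupling and a backward error. The lower
bound concerns deterministic methods that work for every input. It does not
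apply to a method whose initial vectors are drawn at random.

We illustrate the relation to the unperturbed exponents with three analytic
examples. First, suppose that
\begin{equation}
A_t=C_tD_tC_{t-1}^{-1},\qquad \|C_t\|\|C_s^{-1}\|\le\kappa
\end{equation}
for all $s$ and $t$, where each $D_t$ is positive diagonal with
nonincreasing entries. Equal entries are allowed, so the spectrum may be
arbitrarily degenerate. Over any time interval, the $i$th singular value of
the product is within a factor $\kappa$ of the product of the $(D_t)_{ii}$.
Hence
\begin{equation}
|\hat\lambda_i(JN)-\lambda_i(JN)|\le\eps+\frac{2\log\kappa}{N}.
\end{equation}
This is at most $2\eps$ whenever $\kappa\le(3n/\delta)^8$. The true spectrum
is then obtained in nearly linear time, even when the basis $C_t$ is dense,
unknown, and polynomially ill conditioned.

Second, let the trajectory be drawn from an ergodic invariant measure, with
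exponents $\lambda_i$. By stationarity and (\ref{first}), for every $J$,
\begin{equation}
\mathbb E|\hat\lambda_i-\lambda_i|\le\eps+
\mathbb E|\lambda_i(N)-\lambda_i| .
\end{equation}
The last term tends to zero as $N\to\infty$, by the multiplicative ergodic
theorem \cite{Os} and bounded convergence. The method therefore converges to
the true spectrum as $\eps\to0$, at a rate set by the system.

Third, take $A_t=\mathrm{diag}(e^{s_t},e^{-s_t})$, where $s_t=\pm1$ changes
sign every $N$ steps. Both true exponents vanish, while the method returns
$\pm1$ to within $\eps$. By Theorem~1, rotations of size $\delta$ really do
move the exponents this far. For such sensitive systems the output describes
the nearby system only.

In conclusion, the whole Lyapunov spectrum of a chain can be computed, with
tolerance $\eps$ and backward error $\delta$, from banded products and
Cholesky factorizations alone. At fixed $\eps$ and inverse polynomial
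$\delta$, the work per step falls from order $n^3$ to order $n\log n$
operations on numbers of $O(\log n)$ bits, and the number of variables falls
from $n(n+1)/2$ to order $n\log n$. For small $\eps$ and $\delta$, no
deterministic continuous one-pass method can lower this number by more than
a constant factor. We have not optimized the constants or performed
numerical tests, so the system size at which the method overtakes QR in
practice remains to be determined.

\end{document}
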